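# Birkhoff sums with singularities in arbitrary position: spectra, phase transitions and growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Liao, Rams and Wang studied two potentials over the doubling map, both singular at its fixed point, as a first attempt at a multifractal analysis of unbounded potentials. We develop such a theory for nonlinear expanding maps and finitely many singularities in arbitrary position. We compute the Birkhoff spectrum for poles, logarithms and jumps of either sign. For positive poles the spectrum is analytic until it reaches full dimension. For logarithms, the only possible phase transition inside the finiteness domain of the pressure is freezing, and it occurs in the generalized Thue–Morse family. Finally, we give a criterion for a superlinear growth rate to be realized.

## 1. Results

### Setting

Let closed intervals $I_1,\dots,I_b$, $b\ge2$, tile $[0,1]$. Let $g_i:[0,1]\to I_i$ be $C^{1+\theta}$ diffeomorphisms with $|g_i'|<1$, and let $T$ be the map with these inverse branches. This includes all $C^{1+\theta}$ circle maps with $|T'|>1$. For a word $w$, put $g_w=g_{w_1}\circ\dots\circ g_{w_{|w|}}$ and $I_w=g_w[0,1]$.

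Let $Z\subset[0,1]$ be any nonempty finite set. Call $\varphi:[0,1]\setminus Z\to\mathbb R$ **tame** if, for some $C,\theta>0$,
$$|\varphi(x)-\varphi(y)|\le C(1+|\varphi(x)|)\Big(\frac{|I_w|}{d(I_w,Z)}\Big)^{\theta}\tag{1}$$
whenever $x,y\in\operatorname{int}I_w$ and $|I_w|\le d(I_w,Z)$. Call it **logarithmic** if (1) holds without the factor $1+|\varphi(x)|$.

For $\varphi$ of class $C^1$ off $Z$, the bound $|\varphi'|\le C(1+|\varphi|)/d(\cdot,Z)$ implies that $\varphi$ is tame, and $|\varphi'|\le C/d(\cdot,Z)$ implies that it is logarithmic. Tame potentials include real meromorphic functions, $|x-c|^{-a}$, and the Saint-Petersburg potential. If $F\not\equiv0$ is meromorphic near $[0,1]$, then $\log|F|$ is logarithmic.

Discard the countably many points whose orbits meet $Z$ or an endpoint of some $I_i$. Write $S_n\varphi=\sum_{j<n}\varphi\circ T^j$ and
$$E(\alpha)=\{S_n\varphi/n\to\alpha\},\qquad D(\alpha)=\dim_HE(\alpha),\qquad E_\Psi=\{S_n\varphi/\Psi(n)\to1\}.$$

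### Previous work

References are from memory, and claims of novelty are to the best of my knowledge.

* For continuous potentials, $D$ is given by a variational principle over all invariant measures (Olivier; Fan–Feng–Wu; Barreira–Saussol). For Hölder potentials it is analytic (Pesin–Weiss).
* Kim–Liao–Rams–Wang found $D$ for the Saint-Petersburg potential. For that potential and for $1/x$, they treated $\Psi=n\log n,\ n^a,\ 2^{n^\gamma}$ and found the threshold $\gamma=1/2$. They did not obtain $D$ for $1/x$.
* Fan–Jordan–Liao–Rams, Iommi–Jordan and Liao–Rams treat unbounded potentials adapted to a countable Markov partition.
* For the doubling map and $\log|\sin\pi(x-c)|$, the Legendre formula for $D$ is known. It is due to Baake–Gohlke–Kesseböhmer–Schindler for $c=0$, and to Fan–Schmeling–Shen and Gohlke–Kesseböhmer–Schindler for general $c$. Gohlke–Lamprinakis–Schmeling studied fast growth for $c=0$ and the dependence on $c$.

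### New theorems

Let $\Sigma=\{1,\dots,b\}^{\mathbb N}$, with shift $\sigma$ and coding map $\pi$. The set $\tilde Z=\pi^{-1}Z$ is finite. A **horseshoe** is an infinite transitive subshift of finite type (SFT) disjoint from $\tilde Z$. Let $\mathcal M$ be the set of invariant probability measures carried by some horseshoe.

Let $\ell$ be the lift of $\log|T'|$ to $\Sigma$, and write $\dim\mu=h(\mu)/\int\ell\,d\mu$. Let $\alpha_-,\alpha_+$ be the infimum and supremum of $\int\varphi\,d\mu$ over $\mathcal M$. Put
$$P(q,t)=\sup_{\mu\in\mathcal M}\Big(h(\mu)+\int(q\varphi-t\ell)\,d\mu\Big),\qquad B(q,t)=\sup_{\mu\in\mathcal M}\int(q\varphi-t\ell)\,d\mu .$$
Let $p(q)=P(q,0)$, and let $Q$ be the interior of $\{p<\infty\}$. The equality $P=B$ is called *freezing*.

**Theorem A (spectrum).** *For every tame $\varphi$ and every $\alpha\in\mathbb R$,*
$$D(\alpha)=\lim_{\varepsilon\to0}\ \sup\Big\{\dim\mu:\ \mu\in\mathcal M,\ \Big|\int\varphi\,d\mu-\alpha\Big|\le\varepsilon\Big\},\tag{2}$$
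*where $\sup\emptyset=0$. If $\alpha_-<\alpha<\alpha_+$, one may take $\varepsilon=0$, and $D(\alpha)$ is the unique $t$ with $\min_q(P(q,t)-q\alpha)=0$.*

The classical formula, over all invariant measures, is false here. Take the doubling map and $\varphi=|x-\frac12|^{-1}$. Each non-initial run of $k$ equal digits is preceded by a term at least $2^{k+1}\ge4k$, so $E(3)=\emptyset$. Yet some mixture of $\delta_0$ and a horseshoe measure has integral $3$ and positive entropy.

**Theorem B (analyticity).** *Let $\varphi$ be logarithmic, or tame and bounded below.*

1. *$P$ is real-analytic on $\{(q,t)\in Q\times\mathbb R:P>B\}$. On this set $P_{qq}>0$, unless $\alpha_-=\alpha_+$.*
2. *If $Tx=bx\bmod1$, there are $\alpha_-\le\alpha_1\le\alpha_2\le\alpha_+$ such that $D$ is real-analytic and strictly concave on $(\alpha_1,\alpha_2)$, and affine on $(\alpha_-,\alpha_1)$ and on $(\alpha_2,\alpha_+)$.*
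3. *For general $T$, suppose $\varphi(x)/\log(1/d(x,Z))\to+\infty$ as $x\to Z$. Then $P$ is real-analytic on all of $\{q<0\}$. Let $\alpha_*\le\infty$ be the integral of $\varphi$ for the absolutely continuous invariant probability. Then $\alpha_-<\alpha_*$. On $(\alpha_-,\alpha_*)$, $D$ is real-analytic and increases strictly to $1$. On $[\alpha_*,\infty)$, $D=1$.*

**Theorem C (Thue–Morse phase transitions).** *Let $T$ be the doubling map and $\varphi=-\log|\sin\pi(x-c)|$, with $c\in[0,1)\setminus\{\frac12\}$. There is $q_c\in[0,\infty]$ such that $p$ is real-analytic on $(-\infty,q_c)$, and:*

* *if $q_c=0$, then $p=\infty$ on $(0,\infty)$;*
* *if $0<q_c<\infty$, then $p(q)=q\alpha_+$ for $q\ge q_c$.*

*The spectrum has at most one non-analytic point in $(\alpha_-,\alpha_+)$. The case $0<q_c<\infty$ occurs for $c=2^{-N}\big(1-\sum_{j\ge2}2^{-j^2}\big)$ with $N$ large.*

For $c=\frac12$ the sums telescope. The main novelty in Theorem C is the range $q\ge0$. For $q<0$ the weight $e^{q\varphi}$ is Hölder, and classical transfer operator methods are also available.

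Let $\xi_w$ be the fixed point of $g_w$. Call $c$ **Diophantine** if, for some $A$, we have $|c-\xi_w|\ge e^{-A|w|}$ whenever $\xi_w\ne c$. Covering by these balls shows that the remaining points form a set of dimension zero. For $Tx=bx\bmod1$, every non-Liouville number is Diophantine.

**Theorem D (growth rates).** *Let $\varphi$ be tame, with $\varphi(x)\asymp|x-c|^{-a_c}$ near each $c\in Z$, where $a_c>0$. Let $\Psi$ be nondecreasing, with $\Psi(n)/n\to\infty$ and $\Psi(n+1)/\Psi(n)\to1$. Put*
$$\Gamma(n)=\frac{\Psi(n+\lceil\log\Psi(n)\rceil)}{\Psi(n)}.$$
*If $\Gamma(n)\to1$, then $\dim_HE_\Psi=1$. If $\liminf\Gamma(n)>1$, then $E_\Psi=\emptyset$. If all poles are Diophantine, then*
$$E_\Psi\neq\emptyset\iff\dim_HE_\Psi=1\iff\Gamma(n)\to1.$$

Thus the threshold $1/2$ is universal. For every such map and potential, $\exp(\sqrt n/\log\log n)$ is realized on a set of full dimension, while $\exp(\varepsilon\sqrt n)$ is realized nowhere.

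**Method and credit.** We cut an orbit at the times when it has finished shadowing every singular orbit. Orbits without such times have arbitrarily small entropy, wherever $Z$ lies. This is in the spirit of Hofbauer's towers and Buzzi's subshifts of quasi-finite type. The function $P$ is analogous to the hidden pressure of Makarov–Smirnov, and B(1) to results of Przytycki–Rivera-Letelier on geometric pressure. Section 5 adapts ideas of Inoquio-Renteria–Rivera-Letelier and Coronel–Rivera-Letelier.

## 2. Horseshoes and loops

By (1), $\varphi$ lifts to a function on $\Sigma\setminus\tilde Z$ that is Hölder on compact subsets and satisfies (1) on cylinders $[w]$. At codes of endpoints we define it by continuity.

Fix $0<\chi_-\le\ell\le\chi_+$ and put $r_w=\min|g_w'|$. Bounded distortion gives $r_w\asymp|I_w|$ and $c_0\le|I_{wi}|/|I_w|\le1-c_0$ for some $c_0>0$.

Every infinite transitive subshift missing $\tilde Z$ lies in a horseshoe, namely the SFT defined by its words of a large fixed length.

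Let $\Lambda$ be a transitive SFT missing $\tilde Z$, possibly a periodic orbit. Call it *accessible* if some $y\notin\bigcup_{n\ge0}\sigma^n\tilde Z$ has a forward orbit that avoids $\tilde Z$ and enters $\Lambda$. Horseshoes are uncountable, hence accessible.

**Lemma 1.** *A horseshoe $\Lambda_1$ and an accessible $\Lambda_2$ lie in a common mixing horseshoe. In particular, $\mathcal M$ is convex.*

*Proof.* Let $y_1,y_2$ witness accessibility. Add to $\Lambda_1\cup\Lambda_2$ the forward orbits of all points $wy_j$ and $w1y_j$, where $w$ is a word of $\Lambda_1$ or $\Lambda_2$. The resulting set misses $\tilde Z$. It is compact, since the added points accumulate only on $\Lambda_1\cup\Lambda_2$. So its words of a large fixed length define an SFT missing $\tilde Z$. One transitive component of this SFT contains both $\Lambda_i$. That component has two cycles whose lengths differ by one, so it is mixing. ∎

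Given a word $u$, a **$u$-loop** is a nonempty word $v$ such that $vu$ begins with $u$ and $\sigma^j[vu]\cap\tilde Z=\emptyset$ for $0\le j<|v|$. Concatenations of $u$-loops are $u$-loops, and an infinite concatenation $v_1v_2\cdots$ lies in $[v_1u]$.

**Lemma 2.** *Let $V$ be a finite set of at least two $u$-loops, none a prefix of another. Let $f$ be continuous off $\tilde Z$, and suppose*
$$\sum_{v\in V}\exp\inf_{[vu]}S_{|v|}f\ge1.$$
*Then the shifts of $V^{\mathbb N}$ carry some $\mu\in\mathcal M$ with $h(\mu)+\int f\,d\mu\ge0$. If the first inequality is strict, so is the second.*

*Proof.* These shifts form an infinite transitive subshift missing $\tilde Z$. Take the Bernoulli measure on $V^{\mathbb N}$ with weights proportional to the summands, and spread it over the tower of height $|v|$. The projection of the tower to $\Sigma$ is finite-to-one, so it preserves entropy. By Abramov's formula, $h(\mu)+\int f\,d\mu$ is at least the logarithm of the sum divided by the mean height. ∎

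**Lemma 3.** *Let $V_i$ be a nonempty set of words of length $m_i$, let $N_k=m_1+\dots+m_k$, and let $s>0$. If $m_{k+1}=o(N_k)$ and $\prod_{i\le k}\sum_{v\in V_i}r_v^s\ge e^{-o(N_k)}$, then $\dim_H\pi(V_1V_2\cdots)\ge s$.*

*Proof.* Let $\nu$ be the product measure with weights proportional to $r_v^s$. Then $\nu[v_1\cdots v_k]\le|I_{v_1\cdots v_k}|^se^{o(N_k)}$. Since $m_{k+1}=o(N_k)$, we get $\nu[w]\le C_\varepsilon|I_w|^{s-\varepsilon}$ for all $w$. An interval of length $r$ meets boundedly many maximal cylinders of size at most $r$. The mass distribution principle applies. ∎

## 3. Proof of Theorem A

### Clear words

Fix $0<\gamma<\min(\chi_-,\frac12)$ with $e^\gamma(1-c_0)\le1$. Call $w$ **distant** if $d(I_w,Z)\ge e^{\gamma|w|}|I_w|$, and **near** otherwise. Right extensions of distant words are distant.

There are $O(me^{\gamma m})$ near words of length $m$. Indeed, those with $e^{-k-1}<|I_w|\le e^{-k}$ give nonoverlapping intervals within $2e^{\gamma m-k}$ of $Z$, and only $O(m)$ values of $k$ occur. So for large $K$,
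$$\sum_{w\text{ near},\ |w|\ge K}e^{-2\gamma|w|}\le\tfrac14.\tag{3}$$
Call a word of length at least $K$ **clear** if all its suffixes of length at least $K$ are distant.

Suppose no prefix of $x$ of length at least $n_0\ge K$ is clear. Repeatedly removing near suffixes writes each prefix as a word of length less than $n_0$, followed by near words of length at least $K$. By (3), the sum of $e^{-2\gamma|w|}$ over all words of this form is finite. Hence the points with only finitely many clear prefixes form a set of dimension at most $2\gamma/\chi_-$.

### Upper bound

Fix $\varepsilon>0$, and let $s$ exceed the supremum in (2). For a $K$-word $u$, let $V_n(u)$ be the set of $u$-loops $v$ of length $n$ with $|S_n\varphi-n\alpha|\le\varepsilon n$ on $[vu]$. Then
$$\sum_{v\in V_n(u)}r_v^s<1.$$
Otherwise $V_n(u)$ has at least two elements, and Lemma 2 with $f=-s\ell$ gives $\mu\in\mathcal M$ with $\dim\mu\ge s$ and $|\int\varphi\,d\mu-\alpha|\le\varepsilon$.

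Consequently $\sum_n\sum_{v\in V_n(u)}|I_v|^{s'}<\infty$ for every $s'>s$. So the set $L_u$ of points having a prefix in $V_n(u)$ for infinitely many $n$ has dimension at most $s$.

Let $x\in E(\alpha)$ have infinitely many clear prefixes. Infinitely many of them end in the same $K$-word $u$. Some shift $y$ of $x$ therefore begins with $u$ and has infinitely many clear prefixes $vu$. Each such $v$ is a $u$-loop.

Convergence of $S_n\varphi(y)/n$ gives $\max_{j<n}|\varphi(\sigma^jy)|=o(n)$. For $n=|v|$ and $z\in[vu]$, (1) yields
$$|S_n\varphi(z)-S_n\varphi(y)|\le C\sum_{j<n}(1+|\varphi(\sigma^jy)|)e^{-\gamma\theta(n-j)}=o(n).$$
Thus $y\in L_u$. It follows that $D(\alpha)\le\max(s,2\gamma/\chi_-)$. Letting $\gamma\to0$ proves the upper bound in (2).

Applying this bound to $\varphi=0$ shows that horseshoes exist and that
$$\sup_{\mu\in\mathcal M}\dim\mu=1.\tag{4}$$

### Loops at a fixed base

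Fix a mixing horseshoe $\Lambda_0$. Take any $K$ so large that the cylinders of its $K$-words miss $\tilde Z$, and fix one such word $u$.

**Lemma 4.**

(a) *Let $\Lambda\supset\Lambda_0$ be a mixing horseshoe and let $K'$ be large. Each word $w$ of $\Lambda$ extends, by a fixed number of letters on each side, to a word $vu$ with $v$ a $u$-loop. Every suffix of $vu$ of length at least $K$ begins with a $K$-word of $\Lambda_0$ or a $K'$-word of $\Lambda$. For $f=\varphi,\ell$, the values of $S_{|v|}f$ on $[vu]$ and of $S_{|w|}f$ on $[w]\cap\Lambda$ differ by $O(1)$.*

(b) *Given $\mu\in\mathcal M$, $0<s<\dim\mu$ and $\varepsilon>0$, there is a set $V$ of $u$-loops of a common length $m$ with $\sum_Vr_v^s\ge1$ and $|S_m\varphi-m\int\varphi\,d\mu|\le\varepsilon m$ on each $[vu]$.*

(c) *For each word $w$ of length $k\ge2$, some $u$-loop of length $k+O(\log k)$ begins with $uw$. The periodic measure of every $u$-loop belongs to $\mathcal M$.*

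*Proof.* (a) By mixing, extend $w$ within $\Lambda$ so that it begins with $u$ and ends with a $K'$-word of $\Lambda_0$ ending in $u$. This gives the assertion on suffixes. The $K$- and $K'$-cylinders concerned form a compact set missing $\tilde Z$, on which $f$ is Hölder.

(b) By Lemma 1, $\mu$ lives on some $\Lambda$ as in (a). On a mixing SFT, every invariant measure is a weak\* limit of ergodic measures whose entropies converge to its entropy. So we may assume $\mu$ ergodic. The Birkhoff and Shannon–McMillan–Breiman theorems give $e^{n(h(\mu)-o(1))}$ words of length $n$ with asymptotically correct averages of $\varphi$ and $\ell$. Extend them by (a).

(c) The number of $n$-words of $\Lambda_0$ ending in $u$ grows exponentially. So one of them, $y$, with $K<n=O(\log k)$, is not a prefix of any $\sigma^iz$ with $z\in\tilde Z$ and $i\le|uw|$. Then $vu=uwy$ defines the required loop. Any $u$-loop, together with two distinct loops of equal length from $\Lambda_0$, generates an infinite transitive subshift missing $\tilde Z$. ∎

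### Lower bound and duality

Let $s>0$ be less than the right side of (2). Lemma 4(b) gives sets $V^{(k)}$ of loops of length $m_k$ with $\sum r_v^s\ge1$ and $|S_{m_k}\varphi-m_k\alpha|\le m_k/k$ on each $[vu]$. Let $C_k$ bound $m_k$ and all $|S_j\varphi|$, $j\le m_k$, on these cylinders.

Use $V^{(1)}$ for $n_1$ consecutive blocks, then $V^{(2)}$ for $n_2$ blocks, and so on, with $n_k\ge kC_{k+1}$. Every resulting sequence has Birkhoff average $\alpha$. Lemma 3 gives $D(\alpha)\ge s$, proving (2).

Mixing $\mu$ with a proportion $\eta$ of another measure changes $\dim\mu$ by $O(\eta)$. Hence, on $(\alpha_-,\alpha_+)$, we may take $\varepsilon=0$ and $D$ is continuous. For the same reason, $D$ is nondecreasing there if $\alpha_+=\infty$.

Finally,
$$H_t(\alpha)=\sup\Big\{h(\mu)-t\int\ell\,d\mu:\ \mu\in\mathcal M,\ \int\varphi\,d\mu=\alpha\Big\}$$
is concave in $\alpha$, and $P(q,t)=\sup_\alpha(H_t(\alpha)+q\alpha)$. A supporting line at an interior $\alpha$ gives $H_t(\alpha)=\min_q(P(q,t)-q\alpha)$. Since $\chi_-\le\ell\le\chi_+$, this vanishes exactly at $t=D(\alpha)$. ∎

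## 4. Proof of Theorem B

We use the following standard result. See Mauldin–Urbański, *Graph Directed Markov Systems* (2003), Chapters 2 and 4, and also Sarig (Proc. AMS, 2003) and Aaronson–Denker (Stoch. Dyn., 2001).

> Let $\Omega$ be the path space of a strongly connected aperiodic graph with finitely many vertices and countably many edges. Suppose $F:\Omega\to\mathbb R^k$ varies by at most $C\kappa^n$ on cylinders of length $n\ge1$, where $\kappa<1$. Suppose $\sum_e\sup_{[e]}\exp(z\cdot F)<\infty$ for $z$ in an open set. On that set, the pressure $\Pi(z)$ of $z\cdot F$ is real-analytic and equals the supremum of the pressures of finite subgraphs. Its gradient is the mean of $F$ for the Gibbs state. Its second derivative in a direction $\zeta$ is positive unless $\zeta\cdot(F-\nabla\Pi(z))$ sums to zero on every periodic orbit.

Under the hypothesis of part 3, Lemma 4(c) applied to long prefixes of a point of $\tilde Z$ gives $\alpha_+=\infty$. So in that case $Q=(-\infty,0)$.

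Fix $(q_0,t_0)\in Q\times\mathbb R$ and put $P_0=P(q_0,t_0)$. Assume either $P_0>B(q_0,t_0)$ or the hypothesis of part 3. Both $P$ and $B$ are finite and convex on $Q\times\mathbb R$, hence continuous. We will choose $\gamma$ small and then $K$ large.

### Step 1: an induced system

If $\varphi$ is logarithmic, call distant words *good*, and call no word *heavy*. Otherwise add a constant so that $\varphi\ge0$. Then call a distant word *good* if $\sup_{[w]}\varphi\le|w|^2$, and *heavy* if not. Under the hypothesis of part 3, also call all near words heavy.

In every case, right extensions of good words are good, and a word that is not good is near or heavy. By (1), there is $\kappa<1$ with
$$\operatorname{osc}_{[w]}\varphi\le C\kappa^{|w|}\quad\text{for good }w.\tag{5}$$
There are also constants $M_K\to\infty$ with
$$\inf_{[w]}\varphi\ge M_K|w|\quad\text{for heavy }w,\ |w|\ge K.\tag{6}$$
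For distant words, (6) follows from (1). For near words in part 3, it follows from $d(\cdot,Z)\le2e^{-(\chi_--\gamma)|w|}$ on $I_w$.

In this section, define *clear* with "good" in place of "distant". Take $K$ so large that all $K$-words of $\Lambda_0$ are good.

A *passage* from a $K$-word $u_1$ to a $K$-word $u_2$ is a clear word $vu_2$ beginning with $u_1$. Its *duration* is $|v|\ge1$. A passage $vu_2$ and a passage $v'u_3$ starting at $u_2$ compose to the passage $vv'u_3$, because extensions of good words are good.

An *edge* is a passage with no proper clear prefix of length greater than $K$. Every passage factors uniquely into edges: its first edge must be its shortest clear prefix of length greater than $K$.

Take the strongly connected component of the base word $u$ in this graph. It is aperiodic, since the $(K+1)$-words of $\Lambda_0$ are edges. Let $\Omega$ be its path space. Composition defines $\iota:\Omega\to\Sigma$, which is injective by the same description of the first edge.

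Let $\tau$ be the duration of the first edge, and write $\hat f=(S_\tau f)\circ\iota$. By (5), $F=(\hat\varphi,-\hat\ell,-\tau)$ satisfies the variation hypothesis above.

Every edge can be completed to a $u$-loop using passages from a fixed finite list. So Lemma 4(c) gives
$$q\hat\varphi-t\hat\ell\le B(q,t)\tau+C_{q,t}.\tag{7}$$

### Step 2: exponential tails

We claim that, for $(q,t,\rho)$ near $(q_0,t_0,P_0)$,
$$\sum_e\sup_{[e]}\exp(q\hat\varphi-t\hat\ell-\rho\tau)<\infty.\tag{8}$$

Take an edge of duration $n$. Remove its last letter. Then, while more than $K$ letters remain, remove a non-good suffix of length at least $K$. This writes the edge as $w_0w_1\cdots w_ki$, where $|w_0|\le K$, $i$ is a letter, and $w_1,\dots,w_k$ are non-good words of length at least $K$.

Each of $w_1,\dots,w_k$ starts in the first $n$ positions, and their total length is at least $n-1$. Let $H$ be the total length of the heavy ones.

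*Edges with $H\le\gamma n$.* Under the hypothesis of part 3 there are finitely many, since $H\ge n-1$.

Otherwise, give a near word the weight $e^{-2\gamma|w|}$ and a heavy word the weight $e^{-2\gamma|w|}(2b)^{-|w|}$. By (3), the total weight of such words of length at least $K$ is at most $1/2$. So the products of weights, summed over all finite sequences of such words, total at most $2$. The number of edges under consideration is therefore at most $C_Ke^{(2+\log2b)\gamma n}$. Choose $\gamma$ with
$$B(q_0,t_0)+(2+\log 2b)\gamma<P_0.$$
By (7), these edges make a finite contribution to (8).

*Edges with $H>\gamma n$.* By (6), $\hat\varphi\ge M_K\gamma n$ on these edges. If $q_0<0$, they contribute at most
$$\sum_nb^{n+K}\exp\big(n(qM_K\gamma+|t|\chi_+-\rho)\big),$$
which converges when $K$ is large. If $q_0\ge0$, then $\alpha_+<\infty$, and (7) gives $\hat\varphi\le\alpha_+n+C$. Once $M_K\gamma>\alpha_+$, there are only finitely many such edges. This proves (8).

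### Step 3: identifying the pressure

The induced pressure $\Pi(q,t,\rho)$ is now analytic near $(q_0,t_0,P_0)$.

Suppose $\Pi(q,t,\rho)>0$. Then some finite subgraph has positive pressure. Enlarge it to be strongly connected and to contain the edges of $\Lambda_0$. Its tower projects finite-to-one into a horseshoe. The variational principle and Abramov's formula give $P(q,t)>\rho$.

Conversely, suppose $P(q,t)>\rho$. Then $q\varphi-t\ell-\rho$ has positive pressure on some mixing horseshoe $\Lambda\supset\Lambda_0$. All sufficiently long words of $\Lambda$ are good. So Lemma 4(a) maps the words of $\Lambda$ injectively to passages from $u$ to $u$, changing Birkhoff sums by $O(1)$. The weighted sum over all finite paths therefore diverges, and $\Pi(q,t,\rho)\ge0$.

By continuity, $\Pi(q,t,P(q,t))=0$ near $(q_0,t_0)$. Since $\Pi_\rho\le-1$, the implicit function theorem shows that $P$ is analytic there.

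Differentiating twice in $q$ shows that $P_{qq}>0$ unless $\hat\varphi-P_q\tau$ sums to zero on every periodic orbit. In that case Lemma 4(a) shows that $S_n\varphi-nP_q$ is bounded on each horseshoe, so $\alpha_-=\alpha_+$. This proves part 1. It also proves analyticity and $P_{qq}>0$ on $\{q<0\}$ in part 3.

### Step 4: the spectrum

*Part 2.* Here $D(\alpha)=\min_q(p(q)-q\alpha)/\log b$. The function $p$ is convex and lower semicontinuous, and $p(0)=\log b$ by (4). If $Q=\emptyset$, then $D\equiv1$.

Otherwise, $p(q)-B(q,0)$ is nonnegative and nonincreasing in $|q|$ on each half-line contained in $Q$. Thus $\{q\in Q:p(q)>B(q,0)\}$ is a nonempty interval $(q_-,q_+)$ with $q_-\le0\le q_+$. Beyond $q_\pm$, the function $p$ is either infinite or equal to $q\alpha_\pm$.

Assume $\alpha_-<\alpha_+$, as there is otherwise nothing to prove, and put $(\alpha_1,\alpha_2)=p'((q_-,q_+))$. On this interval $D$ is analytic and strictly concave, since $p''>0$. On the two remaining intervals the minimum is attained at $q_-$ and $q_+$ respectively, so $D$ is affine.

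*Part 3.* If $\dim\mu_i\to1$, upper semicontinuity of entropy forces $\mu_i$ to converge to the unique equilibrium state of $-\ell$. This is the absolutely continuous measure. Since $\varphi$ is lower semicontinuous, $\liminf\int\varphi\,d\mu_i\ge\alpha_*$. Hence $D(\alpha)<1$ for $\alpha<\alpha_*$.

If $\alpha_*<\infty$, Birkhoff's theorem gives $D(\alpha_*)=1$, so $\alpha_-\le\alpha_*$ by (2). Equality would give $P(q,1)=q\alpha_-$ for all $q<0$, contradicting $P_{qq}>0$. Continuity, monotonicity and (4) now give the assertions about the value $1$.

Let $\alpha_-<\alpha<\alpha_*$ and $t=D(\alpha)$. The minimizer $q$ in Theorem A is negative, because $P(0,t)>0$ and $P=\infty$ for $q>0$. Hence
$$P(q,t)=q\alpha,\qquad P_q(q,t)=\alpha.$$
By convexity and Theorem A, any solution of this system has $t=D(\alpha)$. Its Jacobian in $(q,t)$ is $-P_tP_{qq}\ne0$. So $D$ is analytic, with $D'=q/P_t>0$. ∎

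## 5. Proof of Theorem C

The potential is logarithmic and nonnegative. Put $q_c=q_+$, in the notation of Step 4. It remains to show that $q_-=-\infty$ and to verify the example.

### No freezing for $q<0$

By lower semicontinuity, some ergodic $\mu$ minimizes $\int\varphi\,d\mu$ among all invariant measures on $\Sigma$. Call the minimum $\alpha_0$. Since $\alpha_0\le\alpha_-$, it suffices to prove $p(q)>q\alpha_0$.

*Suppose $\mu$ is periodic*, with orbit $O$ on the circle. The set $T^{-1}O\setminus O$ has $\#O$ points. Since $c\ne\frac12$, it contains some $z\ne c$. The forward orbit of $c$, including $c$, contains at most one of the two preimages of $z$. A preimage outside that orbit shows that the support of $\mu$ is accessible.

By Lemma 1, this support lies in a mixing horseshoe. There the Hölder function $q\varphi$ has a unique equilibrium state, which has full support and so differs from $\mu$. Thus $p(q)>q\alpha_0$.

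*Suppose $\mu$ is nonatomic*, and pass to two-sided sequences. Since $\log d(\cdot,Z)$ is integrable, its value at time $-m$ is almost surely $o(m)$. So $x_{-m}\cdots x_{-1}$ is distant for all large $m$. Hence there are $K$, a $K$-word $u'$ and a set $A$ of positive measure on which $x_0\cdots x_{K-1}=u'$ and all words $x_{-m}\cdots x_{K-1}$, $m\ge0$, are distant.

Returns from $A$ to $A$ give $u'$-loops $v$ for which $S_{|v|}\varphi$ has uniformly bounded oscillation on $[vu']$. There exist two distinct $u'$-loops $w,w'$ of equal length. Otherwise all $u'$-loops would commute, and $\mu$ would be periodic.

We use Atkinson's theorem (J. London Math. Soc., 1976): in an ergodic system, if $\int f=0$, then almost every $x\in A$ has infinitely many returns to $A$ with $|S_nf(x)|\le1$. Apply it to $\varphi-\alpha_0$. We obtain loops $v_i$, all prefixes of one sequence $x_0x_1\cdots$, with $|v_{i+1}|\ge|v_i|+|w|$ and $S_{|v_i|}\varphi=|v_i|\alpha_0+O(1)$ on $[v_iu']$.

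Choose $w_i\in\{w,w'\}$ so that $v_iw_i$ is not a prefix of that sequence. No loop $v_iw_i$ is then a prefix of another, and their sums of $q(\varphi-\alpha_0)$ are uniformly bounded. Lemma 2, applied to sufficiently many of them, gives $p(q)>q\alpha_0$.

### The freezing example

Let $c=2^{-N}(1-\sum_{j\ge2}2^{-j^2})$ and $\psi=\varphi-\varphi(0)$. Write $\|\cdot\|$ for distance to $\mathbb Z$. Then
$$|\psi'(x)|\le\frac1{\|x-c\|},\qquad \psi(x)\le\log\frac{\pi c}{2\|x-c\|}.$$
When $\|x-c\|\le c$, concavity of the sine improves the second bound to $\psi(x)\le\log(c/\|x-c\|)$.

The binary digits of $c$ are $N$ zeros followed by ones, except for isolated zeros at positions $N+r^2$, $r\ge2$. Thus $T^jc\in[2c,1]$ and $\psi(T^jc)\le0$ for all $j\ge1$. For $j=N+r^2-1$ we have $T^jc\in[\frac14,\frac12]$, so $\psi(T^jc)\le-1$. Also $T^jc\to1$ along a set of density one, so $\sum_{j=1}^k\psi(T^jc)=o(k)$.

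Apply Lemma 4(c) to the first $k$ digits of $c$. The resulting periodic orbit has one value of $\varphi$ at least $k\log2-O(1)$. The next $k-N-2$ values sum to $k\varphi(0)+o(k)$, by the derivative bound. All other values are nonnegative. Therefore
$$\alpha_+\ge\varphi(0)+\log2.\tag{9}$$

We next cut every orbit avoiding $c$ into blocks. A block of length $n$ starting at $x$ will satisfy
$$S_n\psi(x)\le n\log2-\delta\sqrt n,\qquad\delta=\log1.2.\tag{10}$$

If $\|x-c\|\ge0.6c$, take $n=1$. Then (10) holds.

Otherwise choose $i\in\{0,1\}$ with $y=2^ix\in[0.8c,1.6c)$. Define $k\ge0$ by $c/2<2^k|y-c|\le c$. Put $m=\max(k,N-2)$ and $n=m+i$. The terms of the block obey the following bounds.

* If $i=1$, then $\psi(x)\le\log5$.
* We have $\psi(y)\le(m+1)\log2$.
* For $1\le j<N-2$, we have $\|T^jy-c\|\ge0.3\cdot2^jc$. For large $N$, these terms sum to at most $-N^2/4$.
* For $N-2\le j<m$, we have $|\psi(T^jy)-\psi(T^jc)|\le2^{j-k+1}$. These terms sum to at most $-\sqrt m+\sqrt N+4$.

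Adding these bounds gives (10) for large $N$.

In the second case $|x-2^{-i}c|\le2^{-n}$. So at most six binary words occur as blocks of any given length. Choose $q$ so large that $6\sum_ne^{-q\delta\sqrt n}<1$.

On a horseshoe, both $\psi$ and the block lengths are bounded. Summing (10) over all sequences of blocks shows that the $n$-th partition function of $q\psi$ on the horseshoe is $O(2^{qn})$. With (9),
$$p(q)\le q(\varphi(0)+\log2)\le q\alpha_+\le p(q).$$
Thus $\alpha_+<\infty$ and $p(q)=q\alpha_+$ for all large $q$. Hence $0<q_c<\infty$. ∎

## 6. Proof of Theorem D

Adding a constant to $\varphi$ does not change $E_\Psi$. So we may assume
$$\varphi\asymp\Phi:=\sum_{c\in Z}|x-c|^{-a_c}.$$
We may also assume $\Psi\ge3$.

### Realizing a growth rate

An orbit passing near a pole shadows the orbit of that pole, which may return very close to $Z$. The next lemma controls the total contribution of these returns.

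**Lemma 5.** *For every $W\ge2$ there is a $u$-loop $v$ with $|v|\le C\log W$ such that, on $[vu]$, the sum $S_{|v|}\varphi$ lies in $[W,CW]$ and oscillates by at most $C|v|$.*

*Proof.* Letting $w'$ range over the nonempty suffixes of $w$, put
$$A(w)=\sum_{w'}\sum_{c\in Z}\big(d(c,I_{w'})+|I_{w'}|\big)^{-a_c}.$$
Then $S_{|w|}\varphi\ge A(w)/C_1$ on $[w]$, and $A(wi)\le CA(w)$ for each letter $i$. For $z\in\tilde Z$, the quantity $A(uz_1\cdots z_k)$ grows at least exponentially in $k$. The first of these words $w$ with $A(w)\ge C_1W$ therefore has $A(w)\le CW$ and $|w|\le C\log W$.

The set $\pi\Lambda_0$ has positive dimension. By Frostman's lemma it carries a probability measure $\nu$ such that, for some $0<\eta<1$,
$$\sup_{c,\,y_0}\int|y-y_0|^{-\eta a_c}\,d\nu(y)<\infty.$$

Consider $S_{|w|}\Phi(g_wy)=\sum_{w',c}|g_{w'}y-c|^{-a_c}$. The terms with $d(c,I_{w'})\ge|I_{w'}|$ total at most $CA(w)$. Let $G(y)$ be the sum of the others.

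If $g_{w'}y_0$ is the point of $I_{w'}$ nearest to $c$, then $|g_{w'}y-c|\ge r_{w'}|y-y_0|$. Summing over the terms of $G$,
$$\int G^\eta\,d\nu\le C\sum|I_{w'}|^{-\eta a_c}\le CA(w)^\eta.$$
The last step holds because $|I_{w'}|$ decreases geometrically with $|w'|$, so for each $c$ the sum is comparable to its largest term.

Hence some $y\in\Lambda_0$ satisfies $S_{|w|}\Phi(wy)\le CW$. In particular, the first $|w|$ points of this orbit are at distance at least $W^{-C}$ from $Z$.

Let $vu$ consist of $w$, then the first $\lceil C'\log W\rceil$ letters of $y$, then a return to $u$ of bounded length within $\Lambda_0$. For large $C'$, the word $v$ is a $u$-loop, and by (1) each of the first $|w|$ terms of $S_{|v|}\varphi$ varies by at most $1$ on $[vu]$. The remaining terms are bounded. ∎

Suppose $\Gamma(n)\to1$. Iterating this relation and diagonalizing gives $1\le M(n)\to\infty$ with
$$\Psi\big(n+\lceil M(n)^2\log\Psi(n)\rceil\big)\sim\Psi(n).$$
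Fix $0<s<1$. By (4) and Lemma 4(b), there is a set $V$ of $u$-loops of a common length with $\sum_Vr_v^s\ge1$.

We build sequences in stages, starting from $N_0=U_0=0$. Stage $k$ begins at time $N_k$. Put $\Psi_k=\Psi(N_k)$ and $W_k=\Psi_k-U_k$.

1. Write $\lceil M(N_k)\log\Psi_k\rceil$ arbitrary words from $V$.
2. If $W_k\ge2$, append the loop $v_k$ given by Lemma 5 for $W_k$, and set $U_{k+1}=U_k+\inf_{[v_ku]}S_{|v_k|}\varphi$. Otherwise set $U_{k+1}=U_k$.

The times $N_k$ and the inserted loops do not depend on the free choices. The choice of $M$ gives $\Psi_{k+1}\sim\Psi_k$.

We always have $U_{k+1}\ge\Psi_k-2$. Hence $W_k\le\Psi_k-\Psi_{k-1}+2=o(\Psi_k)$. At an insertion, $U_{k+1}\le\Psi_k+CW_k$, and between insertions $U_k$ is constant. It follows that $U_k\sim\Psi_k$.

Every constructed sequence therefore satisfies $S_{N_k}\varphi=U_k+O(N_k)\sim\Psi_k$. Monotonicity gives $S_n\varphi\sim\Psi(n)$. Each inserted loop is of negligible length relative to the free part of its stage, so Lemma 3 gives $\dim_HE_\Psi\ge s$. Let $s\to1$.

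### The obstruction

**Lemma 6.** *If $|w|,|w'|\le L$ and $\xi_w\ne\xi_{w'}$, then $|\xi_w-\xi_{w'}|\ge C^{-1}e^{-4\chi_+L}$.*

*Proof.* Some interval $J$ of length at most $C|\xi_w-\xi_{w'}|$ is mapped into itself by both contractions. Their fixed points differ, so $ww'\ne w'w$. The four words in $\{ww',w'w\}^2$ are distinct and have the same length, at most $4L$. Their intervals all meet $J$, so $J$ contains one of them. ∎

Fix $\delta>0$ with $16\chi_+\delta\max_ca_c<1$. Call $R$ **resonant** if, for some $c\in Z$ and some word $w$ with $|w|\le\delta R$,
$$e^R/R^2\le|\xi_w-c|^{-a_c}\le e^R.$$
If all poles are Diophantine, decreasing $\delta$ ensures that no large $R$ is resonant.

In general, for large $R_0$, Lemma 6 shows that each pole has at most one point $\xi_w$ causing resonance in $[R_0,2R_0]$. The resonant values there lie in $\#Z$ intervals of length $2\log(2R_0)$. Since $\log\Psi(n)\to\infty$ with increments tending to zero, infinitely many values $\log\Psi(n)$ are nonresonant.

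Both remaining assertions of Theorem D thus follow from the next claim.

**Claim.** *If $E_\Psi\ne\emptyset$, then $\Gamma(n)\to1$ along those $n$ for which $R=\log\Psi(n)$ is nonresonant.*

Let $x\in E_\Psi$, and write $x_j=T^jx$. Since $\Psi(j+1)\sim\Psi(j)$, we have $\varphi(x_j)=o(\Psi(j))$.

Suppose $\Gamma(n)\ge1+\varepsilon$ for infinitely many nonresonant $n$. Let $n'\le n+\lceil R\rceil$ be the first time with $\Psi(n')\ge(1+\varepsilon)\Psi(n)$. Then
$$\sum_{n\le j<n'}\varphi(x_j)\sim\varepsilon e^R,\qquad\max_{n\le j<n'}\varphi(x_j)=o(e^R).\tag{11}$$

Split $[n,n')$ into boundedly many windows of length at most $\delta R$. Fix a window and a pole $c$, and put $a=a_c$. We show that the sum of $|x_j-c|^{-a}$ over this window is $o(e^R)$, contradicting (11).

Call $j$ *deep* if $|x_j-c|\le e^{-R/(2a)}$. The other times contribute $O(Re^{R/2})$. A single deep time contributes $o(e^R)$, so assume there are at least two.

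For deep times $i<j$ we have $x_i=g_w(x_j)$ with $|w|=j-i$. Since $g_w$ is a uniform contraction, $|\xi_w-c|\le Ce^{-R/(2a)}$. By Lemma 6, the point $\xi=\xi_w$ is the same for all pairs of deep times. Hence
$$|x_i-\xi|\le e^{-\chi_-(j-i)}|x_j-\xi|\qquad(i<j\text{ deep}).\tag{12}$$
Put $\Delta=|\xi-c|$, and divide the deep times into three classes.

* **$|x_j-\xi|\ge2\Delta$.** Here $|x_j-c|\asymp|x_j-\xi|$. By (12), the sum of these terms is at most a constant times the largest, so it is $o(e^R)$.
* **$\Delta/2\le|x_j-\xi|<2\Delta$.** By (12) there are boundedly many such times, so they contribute $o(e^R)$.
* **$|x_j-\xi|<\Delta/2$.** Each term is comparable to $\Delta^{-a}$. If such a time exists, (11) gives $\Delta^{-a}=o(e^R)$. Nonresonance then forces $\Delta^{-a}<e^R/R^2$, so these times contribute $O(e^R/R)$.

This proves the claim and completes the proof of Theorem D. ∎
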